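\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,latexsym}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}


\title[Profinite groups with Engel-like conditions]{A Short Proof of the Theorems on Profinite Groups with Engel-like Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bastos and Shumyatsky proved that a profinite group is locally virtually nilpotent if each of its elements has a power that is Engel. We give a short proof of this theorem, and of its companion for $\gamma_k$-values, by studying the ring of operators induced on abelian normal sections. The proof needs neither $p$-adic analytic groups, nor the Tits alternative, nor any earlier theorem on profinite Engel groups.
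\end{abstract}

\maketitle

\section{Introduction}

Two well-known theorems on profinite groups grew out of the solution of the Restricted Burnside Problem. Zelmanov \cite{ze}, building on work of Wilson \cite{wil}, showed that periodic profinite groups are locally finite, and Wilson and Zelmanov \cite{wize} showed that profinite Engel groups are locally nilpotent. Here a property holds \emph{locally} if it holds in all finitely generated subgroups, and \emph{virtually} if it holds in some open subgroup. We write $[x,{}_ny]=[x,y,\dots,y]$, with $y$ repeated $n$ times, and call $y\in G$ \emph{Engel} if for each $x\in G$ there is $n$ with $[x,{}_ny]=1$. Bastos and Shumyatsky \cite{bs} brought the two theorems together as follows.

\begin{theorem}\label{a}
Suppose that each element $x$ of a profinite group $G$ has an Engel power $x^q$, where $q=q(x)\geq1$. Then $G$ is locally virtually nilpotent.
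\end{theorem}

They also treated the $\gamma_k$-values, that is, the left-normed commutators $[x_1,\dots,x_k]$. These generate the closed subgroup $\gamma_k(G)$.

\begin{theorem}\label{b}
Let $G$ be a finitely generated profinite group, $p$ a prime and $k\geq1$. Suppose that for each $\gamma_k$-value $x$ in $G$ there is a power $q=q(x)$ of $p$ such that $x^q$ is Engel. Then $\gamma_k(G)$ is locally virtually nilpotent.
\end{theorem}

The proof in \cite{bs} goes from Zelmanov's theorem on Lie algebras to $p$-adic analytic groups by Lazard's criterion \cite{laz}, from there to virtually soluble groups by the Tits alternative \cite{tits}, and then to nilpotent groups by a theorem of Plotkin. Uniformity over the primes and the control of torsion come from two theorems of Shumyatsky \cite{shu}. Recent work on related questions \cite{ks,ms} still passes through Lazard's criterion, followed by Gruenberg's theorem on Engel elements of linear groups \cite{gr}.

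The purpose of this note is to replace that chain by one proposition with a direct proof. We let a pronilpotent group act on the abelian normal subgroups of all its finite quotients at once, and consider the resulting ring of operators $R$. Each Engel element gives an explicit relation in $R$ (Lemma \ref{rel}). Read in the graded rings of $R\otimes\Q$ and $R/pR$, these relations allow us to apply Zelmanov's theorem on Lie algebras. The first ring settles almost all primes. For each remaining prime the second ring reduces the problem to matrices, where the same relation says that Engel elements are unipotent.

Apart from textbook facts, the proof of Theorem \ref{a} uses only the two theorems of Zelmanov quoted below as Theorems \ref{per} and \ref{lie}. Both are also used in \cite{bs}, and the first is a special case of Theorem \ref{a}. For Theorem \ref{b} we need in addition, as does \cite{bs}, the theorems of Nikolov--Segal and Plotkin.

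Several ideas are borrowed. The reduction to the subgroup generated by the Engel elements is that of \cite{bs}. The use of Baire's theorem and the linearization in Lemma \ref{pi} are due to Wilson and Zelmanov \cite{wize}. Abelian sections were used to control pro-$p$ groups and groups with laws by Shalev \cite{sha} and by Burns, Macedo\'nska and Medvedev \cite{bmm}. Peng and Yang \cite[\S2.2]{py} perturb word equations by elements of such sections, much as in Lemma \ref{rel}, in their work on periodic groups. Our use of $\Q$ to dispose of almost all primes parallels \cite[Proposition 2.6]{ss}.

\section{Preliminary results}

Subgroups of profinite groups are closed, and generation is topological, unless the word ``abstract'' is used. By Baer's theorem \cite[12.3.7]{Rob}, the Engel elements of a finite group lie in its Fitting subgroup. Hence the Engel elements of a profinite group $G$ generate a normal pronilpotent subgroup, which we denote by $E(G)$.

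By a \emph{section} of $G$ we mean an abelian normal subgroup $A$ of a finite continuous quotient of $G$. Conjugation makes $A$ a right $\Z G$-module, in which $[a,g]=a(g-1)$. If $G$ is pronilpotent, the augmentation ideal of $\Z G$ acts nilpotently on each section. We also recall the group ring identity
\begin{equation}\label{id}
[g,h]-1=g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr).
\end{equation}

\begin{lemma}\label{rel}
Let $y$ be an Engel element and $N$ an open subgroup of a pronilpotent group $G$. There are integers $m,n\geq1$, an open subgroup $H\leq N$ and an element $b\in N$ such that, for all $x\in bH$, the product
\begin{equation}\label{main}
(y-1)^m\,(y-[x,y])\,(y-[x,{}_2y])\cdots(y-[x,{}_ny])
\end{equation}
annihilates every section of $G$.
\end{lemma}

\begin{proof}
The closed sets $\{x\in N:[x,{}_ny]=1\}$ cover $N$. By Baire's theorem one of them contains a coset $bH$, where $H\leq N$ is open and normal in $G$. Choose $m\geq1$ at least as large as the nilpotency class of $G/H$.

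Let $A$ be a section. We compute in the finite quotient containing $A$, keeping the same notation for images. For $a\in A$ and any $x$ we have
$$[xa,y]=[x,y]^a[a,y]=[x,y]\,a_1,\qquad\text{where } a_1=a(y-[x,y])\in A.$$
Repeating this computation gives
$$[xa,{}_ny]=[x,{}_ny]\,a_n,\qquad\text{where } a_n=a(y-[x,y])\cdots(y-[x,{}_ny]).$$
If $x\in bH$ and $a\in A\cap H$, both commutators are trivial, and hence so is $a_n$. It remains to note that $A(y-1)^m\leq A\cap H$.
\end{proof}

The next lemma is a standard argument.

\begin{lemma}\label{nil}
Let $E$ be an abstract normal subgroup of a pronilpotent group $G$. Suppose that, for some $c$, all products $(g_1-1)\cdots(g_c-1)$ with $g_i\in E$ annihilate every section of $G$. Then the closure of $E$ is nilpotent.
\end{lemma}

\begin{proof}
It suffices to show that $\gamma_{2c}(E)=1$ when $G$ is finite. Let $A$ be maximal among the abelian normal subgroups of $G$ contained in $E$. Then $C_E(A)=A$, since otherwise $C_E(A)/A$ would contain a nontrivial central element of $G/A$, and $A$ could be enlarged. By \eqref{id} and the hypothesis, $\gamma_c(E)$ centralizes $A$. Thus $\gamma_c(E)\leq A$ and $\gamma_{2c}(E)\leq[A,{}_cE]=1$.
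\end{proof}

Our last lemma is an easy case of what is known about Engel elements in linear groups (cf.\ \cite{gr}). We prove it by Mal'cev's method of reduction to finite fields.

\begin{lemma}\label{uni}
Let $\Delta$ be an abstract group of $d\times d$ matrices over a field, generated by unipotent matrices that are Engel in $\Delta$. Then $(g_1-1)\cdots(g_d-1)=0$ for all $g_1,\dots,g_d\in\Delta$.
\end{lemma}

\begin{proof}
We may assume that there are finitely many generators. Then $\Delta\leq\GL_d(D)$ for a finitely generated domain $D$. By the Nullstellensatz \cite[Theorem 4.19]{eis}, the maximal ideals $\mathfrak m$ of $D$ have finite index and zero intersection. The image of $\Delta$ in $\GL_d(D/\mathfrak m)$ is nilpotent by Baer's theorem. It is generated by $\ell$-elements, where $\ell$ is the characteristic of $D/\mathfrak m$. So it is an $\ell$-group, and is conjugate to a unitriangular group. Thus the product vanishes modulo every $\mathfrak m$.
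\end{proof}

We will quote the following three results. They are due, respectively, to Zelmanov \cite{ze}, Nikolov and Segal \cite[Theorem 1.4]{NS}, and Plotkin (see \cite[Theorem 7.34]{rob}). The last two are needed only for Theorem \ref{b}.

\begin{theorem}\label{per}
A finitely generated periodic profinite group is finite.
\end{theorem}

\begin{theorem}\label{NS}
In a finitely generated profinite group, the abstract subgroup generated by the $\gamma_k$-values is closed.
\end{theorem}

\begin{theorem}\label{plo}
Let $\Delta$ be an abstract group generated by finitely many Engel elements. If $\gamma_k(\Delta)$ is locally nilpotent for some $k$, then $\Delta$ is nilpotent.
\end{theorem}

\section{Associated Lie algebras}

Commutators in a set of elements may be bracketed in any way, and the elements themselves count as commutators of weight $1$. The following theorem of Zelmanov \cite[Theorem 1.1]{zelm} holds over any field.

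\begin{theorem}\label{lie}
A Lie algebra is nilpotent if it satisfies a polynomial identity and has a finite generating set in which all commutators are ad-nilpotent.
\end{theorem}

Throughout this section $G$ is a pronilpotent group generated by $a_1,\dots,a_t$, and $\Gamma$ is the abstract subgroup that these elements generate. Let $\F$ be $\Q$ or $\F_p$, let $S$ be any quotient of the group algebra $\F\Gamma$, and let $I$ be the image in $S$ of the augmentation ideal. Put $\gr S=\bigoplus_{i\geq0}I^i/I^{i+1}$.

Given $q\geq1$, write $q=rs$, where $r=1$ if $\F=\Q$, and $r$ is the largest power of $p$ dividing $q$ if $\F=\F_p$. Thus $s\neq0$ in $\F$. If $g-1\in I^i$ and $h-1\in I^j$, with $i,j\geq1$, then \eqref{id} and the binomial theorem give
\begin{align}
[g,h]-1&\equiv[g-1,h-1]\pmod{I^{i+j+1}},\label{com}\\
g^q-1&\equiv s(g-1)^r\pmod{I^{ri+1}}.\label{pow}
\end{align}
The bracket on the right of \eqref{com} is the ring commutator.

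For a commutator $u$ of weight $v$ in $a_1,\dots,a_t$, let $\tilde u$ be the class of $u-1$ in $I^v/I^{v+1}$. By \eqref{com}, this is the corresponding Lie commutator in $\tilde a_1,\dots,\tilde a_t$. The elements $\tilde a_i$ generate $\gr S$ as an associative algebra with unit. Let $L$ be the Lie algebra that they generate.

\begin{lemma}\label{pi}
If every $\gamma_k$-value in $G$ has an Engel power, then $L$ satisfies a polynomial identity.
\end{lemma}

\begin{proof}
By Baire's theorem applied to $G^{k+1}$, some word
$$w=[x_0,{}_n[x_1,\dots,x_k]^q]\qquad(n,q\geq1)$$
is trivial on a set $c_0H\times\dots\times c_kH$, with $H$ open and normal in $G$. We may take $c_j\in\Gamma$. Choose $e$ with $\gamma_e(G)\leq H$.

Put $x_j=1+X_j$ in the algebra of noncommutative power series over $\F$, and let $Z=[X_1,\dots,X_k]$. Formulas \eqref{com} and \eqref{pow} hold in this algebra too. They show that the term of lowest degree in $w-1$ is $s^nf$, where
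$$f=[X_0,{}_nZ^r]=[X_0,{}_{nr}Z].$$
This is a nonzero Lie polynomial, homogeneous of some degree $d_j$ in each $X_j$. Let $f^*$ be its complete linearization, in variables $Y_{jl}$ with $0\leq j\leq k$ and $1\leq l\leq d_j$. Each associative monomial of $f^*$ comes from just one monomial of $f$, so $f^*\neq0$.

Now expand $w-1$ after the substitution
$$x_j=(1+C_j)(1+Y_{j1})\cdots(1+Y_{jd_j}),$$
where the $C_j$ are further variables. Call the resulting series $\Phi$, and let $\Phi^*$ be the sum of those of its terms that involve every $Y_{jl}$. Then $\Phi^*-s^nf^*$ consists of monomials having all the $Y_{jl}$ as factors and at least one more factor. By inclusion--exclusion, $\Phi^*$ is also an alternating sum of the series obtained from $\Phi$ by setting some of the $Y_{jl}$ equal to zero.

Let $u_{jl}$ be commutators in $a_1,\dots,a_t$ of weights at least $e$, and let $M$ be the sum of their weights. Evaluate in $S/I^{M+1}$ at $C_j=c_j-1$ and $Y_{jl}=u_{jl}-1$. Each series in the alternating sum vanishes, because $u_{jl}\in H$. Each monomial of $\Phi^*-s^nf^*$ vanishes, because its value lies in $I^{M+1}$. Hence $f^*$ vanishes on the elements $\tilde u_{jl}$, and so, by multilinearity, on $\gamma_e(L)$. Replacing each variable of $f^*$ by a commutator of $e$ new variables gives an identity of $L$.
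\end{proof}

\begin{lemma}\label{stab}
Suppose that every $\gamma_k$-value in $G$ has an Engel power, and that $\tilde u$ is a nilpotent element of $\gr S$ for every commutator $u$ in $a_1,\dots,a_t$. Then $I^c=I^{c+1}$ for some $c$.
\end{lemma}

\begin{proof}
Nilpotent elements are ad-nilpotent, so $L$ is nilpotent by Lemma \ref{pi} and Theorem \ref{lie}. Thus $L$ has a finite basis consisting of elements $\tilde u$. The ordered monomials in this basis span $\gr S$ (Poincar\'e--Birkhoff--Witt), and only finitely many of them are nonzero. Hence $\gr S$ is finite-dimensional.
\end{proof}

\section{Proofs of the main results}

Fix $k\geq1$; for Theorem \ref{a} only $k=1$ is needed. Call a profinite group \emph{admissible} if it has generators $a_1,\dots,a_t$ such that every commutator in these generators, and every $\gamma_k$-value in the group, has an Engel power.

\begin{proposition}\label{prop}
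If $G$ is an admissible pronilpotent group, then $E(G)$ is nilpotent.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the abstract subgroup generated by $a_1,\dots,a_t$. Let $R$ be the image of $\Z\Gamma$ in $\prod_A\End(A)$, where $A$ runs over the sections of $G$ of prime power order, and let $I$ be the image of the augmentation ideal. The additive groups $R/I^i$ are finitely generated. Let $E$ be the abstract subgroup generated by the Engel elements of $G$. We will verify the hypothesis of Lemma \ref{nil} for $E$. It is enough to consider sections of prime power order.

\smallskip\noindent
\emph{Step 1. In $S=R\otimes\F$, where $\F$ is $\Q$ or $\F_p$, the powers of the image of $I$ stabilize.}
In this step $I$ denotes that image. Let $u$ be a commutator of weight $v$ in the generators, and let $y=u^q$ be Engel. Apply Lemma \ref{rel} with $N=G$ and choose $x\in\Gamma\cap bH$. Then the product \eqref{main} is zero in $S$. By \eqref{pow} and \eqref{com} we have $y-1\in I^{rv}$ and $[x,{}_iy]-1\in I^{rv+1}$ for $i\geq1$. So each of the $m+n$ factors of \eqref{main} is congruent to $s(u-1)^r$ modulo $I^{rv+1}$. Hence $\tilde u^{\,r(m+n)}=0$, and Lemma \ref{stab} applies.

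\smallskip\noindent
\emph{Step 2. Almost all primes.}
Step 1 with $\F=\Q$ shows that some $I^c/I^{c+1}$ is torsion, and therefore finite. If $A$ is a section of order coprime to $|I^c/I^{c+1}|$, then $AI^c=AI^{c+1}$. Since $I$ acts nilpotently on $A$, we get $AI^c=0$. As $\Gamma$ is dense, all products $(g_1-1)\cdots(g_c-1)$ with $g_i\in G$ annihilate $A$. Only finitely many primes remain, so we may treat them one at a time.

\smallskip\noindent
\emph{Step 3. A single prime $p$.}
Let $R_p$ be the closure of the image of $R$ in the product of the rings $\End(A)$ over the sections $A$ of $p$-power order. It is a $\Z_p$-algebra containing the image of $G$. Step 1 with $\F=\F_p$ gives $I^c\subseteq I^{c+1}+pR$ for some $c$. Write $R=\Lambda+I^c$, where $\Lambda$ is a finitely generated additive subgroup. Then $R=\Lambda+I^j+p^jR$ for all $j$. Both $I$ and $p$ act nilpotently on each of our sections, so the image of $\Lambda$ is dense in $R_p$. Thus $R_p$ is a finitely generated $\Z_p$-module. The regular representation of $R_p\otimes_{\Z_p}\Q_p$ gives a ring homomorphism $\rho$ from $R_p$ to the $d\times d$ matrices over $\Q_p$, for some $d\geq0$. Its kernel is the torsion submodule of $R_p$, which is finite.

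Choose an open subgroup $N$ of $G$ for which the Zariski closure $V$ of $\rho(N)$ in $\GL_d(\Q_p)$ is minimal. For every open $H\leq N$ the group $\rho(H)$ is Zariski dense in $V$, and hence so is $\rho(bH)$ for every $b\in N$. Let $y\in G$ be Engel, and apply Lemma \ref{rel} with this $N$. The vanishing of \eqref{main} under $\rho$ is a polynomial condition on $\rho(x)$ and its inverse. It holds on $\rho(bH)$, so it holds on $V$. At the identity matrix it reads
$$(\rho(y)-1)^{m+n}=0.$$
Thus Lemma \ref{uni} applies to $\rho(E)$.

Let $J$ be the additive span in $R_p$ of the elements $g-1$ with $g\in E$. It is closed under multiplication, and Lemma \ref{uni} shows that $J^j$ lies in the finite kernel of $\rho$ for $j>d$. So the chain $J\supseteq J^2\supseteq\cdots$ stabilizes. Its intersection is zero, because $J$ acts nilpotently on each section. Hence $J^j=0$ for some $j$, as required.
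\end{proof}

\begin{proof}[Proof of Theorem \ref{a}]
Let $H$ be a finitely generated subgroup of $G$, and put $E=E(H)$. The group $H/E$ is periodic, so it is finite by Theorem \ref{per}. Hence $E$ is open in $H$ and finitely generated. It is pronilpotent, admissible with $k=1$, and generated by Engel elements. By Proposition \ref{prop} it is nilpotent.
\end{proof}

For the second theorem, observe that if $x$ is a $\gamma_k$-value, then so is $[x,g]$ for every $g$. Under the hypothesis of Theorem \ref{b}, therefore, any finite set of $\gamma_k$-values generates an admissible subgroup.

\begin{proof}[Proof of Theorem \ref{b}]
By Theorem \ref{NS}, every finite subset of $\gamma_k(G)$ lies in a subgroup $H$ generated by finitely many $\gamma_k$-values $a_1,\dots,a_t$. We show that $E=E(H)$ is open in $H$ and nilpotent. Note that in $H/E$ all $\gamma_k$-values, and all commutators in the $a_i$, have finite $p$-power order.

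First, $H/E$ is a pro-$p$ group. Let $Q$ be a finite quotient of it and $\ell\neq p$ a prime. Suppose that an $\ell'$-element $g\in Q$ normalizes an $\ell$-subgroup $T$. For $x\in T$ the $\gamma_k$-value $[x,{}_kg]$ is both an $\ell$-element and a $p$-element, so it is trivial. Then $g$ is Engel in $T\langle g\rangle$, and it centralizes $T$ by Baer's theorem. By Frobenius' criterion \cite[10.3.2]{Rob}, $Q$ has a normal $\ell$-complement. Since $Q$ is generated by $p$-elements, $\ell$ does not divide $|Q|$.

Next, $H/E$ is finite. Let $\Gamma$ be its abstract subgroup generated by the images of the $a_i$, and put $S=\F_p\Gamma$. For each commutator $u$ in these images, $u-1$ is nilpotent in $S$. So $I^c=I^{c+1}$ for some $c$, by Lemma \ref{stab}. For every finite quotient $Q$ of $H/E$ the augmentation ideal of $\F_pQ$ is nilpotent, and hence $\F_pQ$ is a quotient of the finite algebra $S/I^c$. This bounds $|Q|$.

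Thus $E$ is finitely generated. Write $E=P\times N$, where $P$ is a pro-$p$ group and $N$ is a pro-$p'$ group. Proposition \ref{prop}, applied to the admissible pro-$p$ group $H/N$, shows that $P\cong E/N$ is nilpotent. It remains to deal with $N$.

Let $g_1,\dots,g_m$ generate $N$, and let $b_i\in N$ be the $p'$-part of $a_i$. We claim that the elements $b_i$ and $[a_i,g_j]$ generate $N$. Since $N$ is pronilpotent, it is enough to show that the subgroup $M$ generated by these elements and $[N,N]$ equals $N$. Now $M$ contains $[a_i,N]$ for every $i$, so $M$ is normal in $H$ and $N/M$ is central in $H/M$. Hence $H/M$ is pronilpotent, and its $p'$-part $N/M$ is generated by the images of the $b_i$. These are trivial, which proves the claim.

Each of these generators has a $q$-th power that is Engel in $N$, for some power $q$ of $p$. Indeed, $[a_i,g_j]$ is a $\gamma_k$-value, and if $a_i^q$ is Engel, then $b_i^q$ is its image under the projection $E\to N$. In the pro-$p'$ group $N$, an element and its $q$-th power generate the same subgroup. So $N$ has a dense abstract subgroup $\Delta$ generated by finitely many Engel elements. For the same reason, the admissible subgroup generated by finitely many $\gamma_k$-values of $\Delta$ is generated by Engel elements, and it is nilpotent by Proposition \ref{prop}. Thus $\gamma_k(\Delta)$ is locally nilpotent. By Theorem \ref{plo} the group $\Delta$ is nilpotent, and hence so is $N$.
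\end{proof}

\end{document}
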